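\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\result}[2]{\medskip\noindent{\bf #1} {\em #2}\medskip}

\begin{document}
\begin{center}
{\Large The Complete Set of Mass-Independent Generalisations\\[1mm]
of Tri-Bimaximal Neutrino Mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the linear ansatze for the hermitian neutrino mass-matrix (squared) which constrain the mixing but leave the masses free. No symmetry is assumed, and unphysical phases may depend on the masses. We prove that any linear ansatz implying a mixing sum-rule either determines $\Delta m^2_{21}/\Delta m^2_{31}$ algebraically from the mixing, or reduces by rephasing to one of five types of symmetric ansatz. Extensions are given to smooth non-linear ansatze, to ansatze for both lepton sectors, and to Majorana mass-matrices with complex parameters. An exhaustive list of the linear, mass-independent generalisations of tri-bimaximal mixing follows.
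\end{abstract}

\head{1. Introduction}
Tri-bimaximal mixing \cite{hps} is described by the matrix $U_0$ with columns
\[
u_1=(2,-1,-1)^T/\sqrt6,\qquad u_2=(1,1,1)^T/\sqrt3,\qquad u_3=(0,1,-1)^T/\sqrt2 .
\]
Harrison and Scott \cite{hs} traced it to three symmetries, each a set of linear conditions on the neutrino mass-matrix. Relaxing these one at a time gave them tri-$\phi$maximal, tri-$\chi$maximal and Altarelli-Feruglio \cite{af} mixing. They left open what other generalisations there might be. All three patterns now conflict with the reactor data \cite{juno,kk}, so that a complete list has become of practical interest.

The systematic treatments given since then start from a symmetry. Fonseca and Grimus \cite{fg} classified the mixing matrices of Majorana neutrinos which are fully fixed by a finite group. Partial residual symmetries and generalised $CP$ were studied in Refs.~\cite{fhz,gpst}, and applied to $U_0$ in Ref.~\cite{chen}. Such results do not say whether a texture with no symmetry could give a different mass-independent prediction. The closest work on that question is by Lam \cite{lam} (see also Low and Volkas \cite{lv}). Lam stated that mass-independent textures and symmetries are equivalent, and showed this for textures defined by fixed eigenvectors.

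We treat here an arbitrary linear texture. The equivalence turns out to be false if taken literally, but true at the level of observables, once generalised $CP$ symmetries are included. We first make this precise and prove it, and then return to tri-bimaximal mixing.

\head{2. Linear Ansatze and Mass-Independence}
We write $H$ for the hermitian neutrino mass-matrix (squared) in the flavour basis. The circulant basis of Ref.~\cite{hs} differs from this by a constant unitary matrix, so that linearity means the same in both. An {\em ansatz} is a real linear space $V$ of hermitian $3\times3$ matrices, of dimension $N$, with some member having distinct eigenvalues. We include the unit matrix $\I$ in $V$, since it does not affect oscillations. A {\em rephasing} is a map $H\to tHt^{-1}$ with $t$ diagonal and unitary. The rephasings form a two-dimensional torus $T$.

Let $\lambda_i$, $v_i$ and $P_i=v_iv_i^\dagger$ be the eigenvalues, unit eigenvectors and eigenprojectors of $H$. The $v_i$ are the columns of the mixing matrix $U$. We put
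\begin{equation}
p_{\alpha i}=|U_{\alpha i}|^2=(P_i)_{\alpha\alpha},\qquad
r=\frac{\lambda_2-\lambda_1}{\lambda_3-\lambda_1}=\frac{\Delta m^2_{21}}{\Delta m^2_{31}},
\end{equation}
and denote the columns of $p$ by $p_i$. These are algebraic functions on $V$. The word `generic' will mean `outside a proper algebraic subset'.

The number $d$ of mixing parameters is the generic rank of the map $H\mapsto p$. The ansatz implies a mixing {\em sum-rule}, i.e.\ a polynomial relation among the $p_{\alpha i}$ beyond unitarity, exactly when $d\le3$. Sum-rules are understood up to the labelling of the mass eigenstates.

The map $H\mapsto(p,r)$ has generic rank $d$ or $d+1$. In the first case $r$ is an algebraic function of the mixing, as in the relation $\sin\chi=\sqrt r$ of Ref.~\cite{hs}. In the second case we call $V$ {\em mass-independent}. This asks only that $r$ can be varied slightly at fixed $p$. Shifting and scaling $H$ then frees all three eigenvalues, so that $N\ge d+3$.

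An ansatz is {\em symmetric} if it consists of all the $H$ invariant under given unitary or anti-unitary transformations. It then contains the eigenprojectors of its members, and so is mass-independent. We need the following five types, where $n$ is a fixed unit vector and $X$ is a fixed symmetric unitary matrix:
\begin{center}
\begin{tabular}{llcc}
Type & Defining conditions & $N$ & $d$\\ \hline
$Z_2\times Z_2$ & three fixed eigenvectors & 3 & 0\\
$Z_2\times CP$ & $Hn\propto n$, $\ H=XH^*X^\dagger$, with $Xn^*=n$ & 4 & 1\\
$Z_2$ & $Hn\propto n$ & 5 & 2\\
reflection & $H=XH^*X^\dagger$, $X$ exchanging two flavours & 6 & 2\\
$CP$ & $H=XH^*X^\dagger$ & 6 & 3
\end{tabular}
\end{center}
Special choices of $n$ or $X$ can lower $d$. We denote the $Z_2$ ansatz by $A_n$. Our main result is that no other predictions are possible.

\result{Theorem 1.}{Let $V$ be a mass-independent ansatz with $d\le3$. Then there is a symmetric ansatz $A$ with the same $d$, of a type listed for that $d$, such that every member of $V$ is a rephasing of a member of $A$. In particular, $V$ and $A$ have the same sum-rules.}

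The difficulty is that the rephasing may differ from one member to the next.\footnote{If the eigenvectors themselves had to stay fixed as the masses varied, $V$ would be closed under squaring, and the classical theory of Jordan algebras \cite{jnw} would apply.} This does happen. Take an orthonormal basis $(e,e',e'')$ in which $e$ is a flavour vector, and consider
\begin{equation}
H=\begin{pmatrix} a& z&\xi\\ z^*&a&\xi\\ \xi^*&\xi^*&c\end{pmatrix},
\qquad a,c\ \mbox{real},\quad z,\xi\ \mbox{complex}.
\label{hidden}
\end{equation}
A rephasing of $e$, depending on $\xi$, turns the upper right entry into $\xi^*$. The result is the general matrix invariant under $e\leftrightarrow e'$ with complex conjugation. Eq.~\ref{hidden} is therefore mass-independent, with $d\le3$.

Nevertheless, Eq.~\ref{hidden} has no symmetry. The matrices invariant under a non-trivial unitary or anti-unitary transformation form a space of dimension at most six, closed under squaring. Eq.~\ref{hidden} has dimension six and is not closed, since $(H^2)_{13}-(H^2)_{23}=(z-z^*)\xi$.

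The proof of Theorem~1 occupies Sections 3--5. We shall use two elementary facts.

(F1) {\em The spectrum and $p$ determine $H$ up to rephasing and complex conjugation.} They fix the diagonals of $H$ and $H^2$, and hence the moduli of all the entries. The determinant then fixes $\re(H_{12}H_{23}H_{31})$. Only the sign of the imaginary part, i.e.\ of the Jarlskog invariant $J$, remains open.

(F2) {\em As the unit vector $v$ ranges over $n^\perp$, its squared moduli fill a two-dimensional set if and only if $n$ has no zero component.} With no zero, orthogonality imposes only the triangle inequalities on the lengths $|n_\alpha v_\alpha|$. With a zero, it imposes an equality.

\head{3. Rephasings and Rank-One Matrices}
Our plan is to show that mass-independence forces many rank-one matrices into the complex span $V_\C$ of $V$, and that very few spaces can hold them. We take the second point first.

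By a {\em projector} we now mean any complex matrix $uw^T$ with $w^Tu=1$. Let $W$ be an $N$-dimensional complex space of $3\times3$ matrices containing $\I$. Let $F\subset W$ be an irreducible algebraic family of projectors, of complex dimension $k$, with linear span $L$. Note that if $V_\C$ has a common left or right eigenvector, then hermiticity gives $V\subset A_n$ for some $n$, and so $N\le5$.

\result{(A)}{If $k\ge3$ then $N\ge k+4$, with equality only if $W$ has a common left or right eigenvector.}

For $k=4$ we have $N=9$. For $k=3$, the family is dense in the zero set of one irreducible bihomogeneous polynomial in $(u,w)$. This polynomial divides every bilinear form vanishing on $F$. If it is linear in $u$ alone or in $w$ alone, then $L$ has dimension six and a common null vector on one side, so that $\I\notin L$. Otherwise $\dim L\ge8$. This proves (A).

\result{(B)}{Let $N=4$. If $k=2$, then one of $u,w$ has a fixed direction and the other is unconstrained. If $k=1$ and $W=V_\C$, then $V$ has a common eigenvector.}

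We use Hopf's lemma \cite{acgh}: if two non-zero spaces of rational functions on an irreducible complex variety have dimensions $a$ and $b$, their products span at least $a+b-1$ dimensions. The vectors $u$ and the vectors $w$ therefore cannot both span $\C^3$. Thus $L$ has a common null vector on one side, and $\dim L\le3$.

If $\dim L=k+1$, then $F$ is dense in the unit-trace part of $L$. Hence $L$ is a linear space of matrices of rank at most one, and has $u$ or $w$ fixed. This settles $k=2$.

For $k=1$ and $\dim L=3$, the null vector is a common eigenvector of $W=L\oplus\C\I$. For $k=1$ and $\dim L=2$, say with $u$ fixed, $L+L^\dagger$ consists of singular matrices and so has dimension three. Then $L$ is spanned by $uu^\dagger$ and some $ux^\dagger$, and the vector orthogonal to $u$ and $x$ is a common eigenvector. This proves (B).

\result{(C)}{If $W=V_\C$, $N\le6$ and $k=2$, then $V$ is of type $Z_2$, of type $CP$, or one of the six-dimensional spaces}
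\begin{align}
V&=\{c\I+ux^\dagger+xu^\dagger:\ c\ \mbox{real},\ x\in\C^3\}, &&u\ \mbox{fixed},\label{arrow}\\
V&=A_n\oplus\mathbb{R}\,(xn^\dagger+nx^\dagger), &&x\perp n\ \mbox{fixed}.\label{tri}
\end{align}

To see this, choose a basis, not necessarily orthonormal, in which a generic member of $F$ is ${\rm diag}(1,0,0)$. Nearby members are proportional to
\[
\begin{pmatrix}1&b^T\\ a&ab^T\end{pmatrix},
\]
where $(a,b)$ lies on a smooth surface $\Sigma$ through the origin of $\C^2\times\C^2$, with tangent plane $\Theta$. The chosen member and its two tangent directions lie in $L$ and have vanishing lower $2\times2$ block. The lower blocks of $W$ thus form a space ${\cal B}$ of dimension at most three. It contains the unit matrix, and it contains $ab^T$ for $(a,b)$ in $\Sigma$ and, by a limit, in $\Theta$.

The ranks of the two projections of $\Theta$ count the dimensions over which the directions of $u$ and $w$ vary. Replacing $F$ by $F^\dagger$ if necessary, we have four cases.

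{\em Ranks $(0,2)$.} Here $u$ is fixed and $w$ is unconstrained, which gives Eq.~\ref{arrow}.

{\em Ranks $(1,1)$.} The family is dense in a product of two curves, so $L=E\otimes E'$ with both factors of dimension at least two. Since $N\le6$ and $\I\in W$, both are planes. If $L^\dagger\ne L$, their sum would have dimension seven. Hence $L$ consists of the matrices annihilating some $n$ on both sides, and $V$ is $A_n$ or Eq.~\ref{tri}.

{\em Ranks $(1,2)$.} On $\Theta$, the vector $a$ is proportional to a fixed $a_0$. Then ${\cal B}$ is spanned by the unit matrix and all $a_0b^T$, so its members have $a_0$ as an eigenvector. As $b$ fills an open set, $a\propto a_0$ on $\Sigma$ as well. Thus $L$ has a common left null vector, and $\dim L\ge3+2$. This makes $W=L\oplus\C\I$ six-dimensional with a common eigenvector, which is impossible.

{\em Ranks $(2,2)$.} On $\Theta$ we have $b=Ga$ with $G$ invertible. The matrices $aa^TG^T$ span ${\cal B}$, and $N=6$. Since ${\cal B}$ contains the unit matrix, $G$ is symmetric, and a change of basis makes it the unit matrix. Then
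\[
W=\left\{\begin{pmatrix}c&b^T\\ a&B\end{pmatrix}:\ B=B^T,\ \ a-b=\Lambda(B)\right\},
\]
with $\Lambda$ linear and $\Lambda(\I)=0$. On $\Sigma$, the symmetry of $ab^T$ gives $b\propto a$, and therefore $\Lambda(aa^T)\propto a$. Hence $\Lambda(aa^T)=(l^Ta)\,a$ for a constant vector $l$. Summing over a basis gives $l=\Lambda(\I)=0$, so $W$ is the space of all symmetric matrices.

In the original basis this reads $HX=XH^T$, with $X$ symmetric and invertible. For hermitian $H$ it follows that $XX^\dagger$ commutes with $H$. Since $W$ is irreducible, $XX^\dagger$ is a scalar and $X$ may be taken unitary. Thus $V$ is of type $CP$, and (C) is proved.

\medskip
Now let $V$ be mass-independent, with $1\le d\le3$. Let $S$ be the Zariski closure of the set of rephasings of members of $V$. It is irreducible, and invariant under the group $T_\C$ of complex diagonal conjugations. By (F1), $\dim S\le d+3+2$.

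Given a generic $H\in V$, there are nearby members of $V$ with the same $p$ and any nearby spectrum $\lambda'$. By continuity they have the same $J$, so by (F1) they are rephasings of $\sum\lambda_i'P_i$. Since $S$ is algebraic,
\begin{equation}
\textstyle\sum_i\lambda_i'P_i\in S\quad\mbox{for all}\ \lambda'\in\C^3 .
\label{free}
\end{equation}
In particular $P_i\in S$. This does not yet put any projector in $V_\C$, because the complex rephasing needed might diverge. We exclude that by counting dimensions.

Let $g$ be the largest dimension of the range of a single column $p_i$. Two columns determine $p$, so $g\le d\le2g$. We postpone the case $(g,d)=(1,2)$ to Section~4, and assume here that $d-g\le1$.

We choose a column with $g$-dimensional range and no identically vanishing entry. For $g=2$ the last condition is automatic. For $g=1$, if a varying column is $(0,s,1-s)$, then another is $(c,\,(1-c)(1-s),\,(1-c)s)$. The latter will serve, unless $c$ is identically $0$ or $1$. In that event a flavour vector is a common eigenvector of $V$, which is all that we shall need.

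Let $\Gamma$ be the Zariski closure of the values of the chosen column near a generic $H$, with the coordinate planes removed. Let $Y$ be the set of projectors with diagonal in $\Gamma$. The projectors with a given zero-free diagonal form one free $T_\C$ orbit. Hence $Y$ is irreducible of dimension $g+2$, and $Y\subset S$.

Let ${\cal O}$ be the $T_\C$ orbit of $V_\C$ in the Grassmannian of $N$-dimensional subspaces, and put $o=\dim{\cal O}$. The pairs $(K,W)$, with $W$ in the closure of ${\cal O}$ and $K\in W$, form an irreducible variety of dimension $N+o$. Because the Grassmannian is projective, the map $(K,W)\mapsto K$ has closed image, which is therefore $S$.

By the fibre-dimension theorem \cite{shaf}, every component of every fibre of this map has dimension at least $N+o-d-5$. Some component of the inverse image of $Y$ thus maps densely into $Y$ and has dimension at least $N+o+g-d-3$.

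Suppose that this component lay over the boundary of ${\cal O}$, which has dimension at most $o-1$. Then some $W$ containing $\I$ would contain a family $F\subset Y$ with $k\ge N+g-d-2$. This is at least $N-3$, so (A) gives $k\le2$. It is also at least $g+1$, which leaves only $g=d=1$, $k=2$, $N=4$. By (B), the zero-free diagonals of $F$ would then fill two dimensions, contrary to $g=1$.

The component therefore lies generically over ${\cal O}$. Translating by $T_\C$, we obtain a family $F\subset V_\C\cap Y$ whose diagonals are dense in $\Gamma$, with $k\ge N+g-d-3\ge N-4$. If $k\ge3$, then (A) would give both $N\ge7$ and a common eigenvector. We conclude that
\begin{equation}
g\ \le\ N+g-d-3\ \le\ k\ \le\ 2 .
\label{count}
\end{equation}

\head{4. Fixed Columns and Flavour Reflection}
We can now prove Theorem~1 for $d\le2$.

For $d=0$, join a generic member of $V$ to any other by a straight line. By Rellich's theorem \cite{kato}, the eigenprojectors can be chosen analytic along it. Thus $p$ and $J$ stay constant, and (F1) gives the type $Z_2\times Z_2$.

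For $d=1$, Eq.~\ref{count} with (B) and (C) shows that $V$ has a common eigenvector $n$. The traceless parts of the restrictions of $H$ to $n^\perp$ form a real space of dimension two or three, since $d\ne0$. If the dimension is two, they are all real in a suitable basis of $n^\perp$, and we have the type $Z_2\times CP$.

If the dimension is three, a generic basis of $n^\perp$ occurs as a pair of eigenvectors. By (F2), $n$ is then orthogonal to a flavour vector $e$. Complete $(n,e)$ to an orthonormal basis. A rephasing of $e$ makes any $H\in V$ real in this basis, and we have $Z_2\times CP$ again.

For $(g,d)=(2,2)$, Eq.~\ref{count} gives $N=5$ and $k=2$, so that $V=A_n$ by (C).

There remains $(g,d)=(1,2)$, for which $N\ge5$. We show that this case is flavour reflection. No column is constant, and locally $p_1=p_1(s)$ and $p_2=p_2(t)$, with $s$ and $t$ independent. The third column also lies on a curve, so $p_1'(s)$ is parallel to $p_2'(t)$ for all $s$ and $t$. The three columns therefore move along parallel straight lines. Hence there is a non-zero real traceless $C={\rm diag}(c_1,c_2,c_3)$ such that the numbers
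\begin{equation}
\gamma_i=\tr (CP_i)
\end{equation}
are constant. They sum to zero, and we claim that they all vanish.

If not, one of them, say $\gamma_1$, differs from both of the others. The Galois group of the characteristic polynomial, over the rational functions on $V$, permutes the $P_i$ but fixes constants. It must therefore fix $\lambda_1$. So $\lambda_1$ is rational and, being a root of a monic polynomial, is a polynomial. By homogeneity it is linear. Its kernel $V_0$ is a space of singular matrices of dimension at least four.

On $V_0$ the adjugate of $H$ is hermitian, has rank one and is quadratic in $H$. Unique factorisation gives ${\rm adj}\,H=\rho\,uu^\dagger$, with $\rho$ a polynomial and $u$ a polynomial vector without common factor. As $p_1$ varies, $u$ is not constant, so it is real-linear in $H$. Polarising $Hu(H)=0$, we find
\begin{equation}
Ku(H)=-Hu(K),
\label{polar}
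\end{equation}
which extends linearly to the complex span of $V_0$. That span has dimension at least four, so it contains a $K\ne0$ with $u(K)=0$. By Eq.~\ref{polar}, all the $u(H)$ lie in the kernel of $K$. They thus span a plane $n^\perp$.

A hermitian $K$ with $u(K)=0$ annihilates this plane, and so is a multiple of $nn^\dagger$. Hence $u(V_0)$ has real dimension at least three, and meets every complex line in $n^\perp$. By (F2) and $g=1$, the plane contains a flavour vector $e$, which is then proportional to some $u(K)\neq0$. Since $Ke=0$, Eq.~\ref{polar} gives $e^\dagger He=0$ on $V_0$. On $V$ this reads
\[
p_{e2}(\lambda_2-\lambda_1)+p_{e3}(\lambda_3-\lambda_1)=0 .
\]
Either this determines $r$, or $p_{e2}=p_{e3}=0$ and $p_1$ is constant. Both are excluded, which proves the claim.

We now have $\tr(CH)=\tr(CH^2)=0$ on $V$. Suppose that no $c_\alpha$ vanishes, and label the flavours so that $c_2c_3>0$. On the four-dimensional space of hermitian matrices with only $H_{12}$, $H_{13}$ and their conjugates non-zero,
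\[
\tr(CH^2)=-c_3|H_{12}|^2-c_2|H_{13}|^2
\]
is definite. The traceless part of $V$ has dimension at least four. Both spaces lie in the seven-dimensional space $\tr H=\tr(CH)=0$, so they share a non-zero element, which is a contradiction.

Hence $C\propto{\rm diag}(0,1,-1)$ in some ordering. This gives $H_{22}=H_{33}$ and $|H_{12}|=|H_{13}|$. A rephasing makes $H_{13}=H_{12}^*$, which is the reflection symmetry of Refs.~\cite{hs,refl}.

\head{5. Generalised CP and Hidden Symmetry}
For $d=3$, Eq.~\ref{count} gives $N=6$ and $k=2$. By (C), either $V$ is of type $CP$, or it has one of the forms Eq.~\ref{arrow} and Eq.~\ref{tri}. We show that the first form cannot occur, and that the second is the example of Eq.~\ref{hidden}.

In Eq.~\ref{arrow}, $u$ has no zero component, since the diagonals of $F$ are zero-free. Take any orthonormal basis with $v_1\perp u$, and write $u=\alpha v_2+\beta v_3$. The choice $x=(\alpha v_2-\beta v_3)/2$ gives $ux^\dagger+xu^\dagger=|\alpha|^2P_2-|\beta|^2P_3$. Thus a generic such basis occurs. Applying (F2) to $u$ and then to $v_1$ gives $d=4$, a contradiction.

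In Eq.~\ref{tri}, the members of $F$ annihilate $n$ on both sides. The vector $n$ has no zero component, since $n_1=0$, say, would confine their diagonals to the line $|n_2|^2u_2w_2=|n_3|^2u_3w_3$. In an orthonormal basis $(n,x,y)$, and modulo $\I$, we write a member of $V$ and a real flavour-diagonal matrix as
\[
H=\begin{pmatrix}0&s&0\\ s&b&\zeta\\ 0&\zeta^*&c\end{pmatrix},\qquad
D=\begin{pmatrix}\delta&f&j\\ f^*&0&h\\ j^*&h^*&\delta'\end{pmatrix}.
\]
Here $s,b,c$ are real and $\zeta$ is complex, all arbitrary. The entries of $D$ are real-linear functions on the two-dimensional space of real flavour-diagonal matrices modulo $\I$. The map $D\mapsto(f,j)$ is injective, because $n$ has no zero. Any two such matrices commute, so that
\begin{equation}
\im(f_1f_2^*+j_1j_2^*)=0 .
\label{comm}
\end{equation}

By Eq.~\ref{free}, $H^2$ is tangent to $S$ at a generic $H$. The tangent space there is spanned by $V$ and the infinitesimal rephasings. Taking hermitian parts, $H^2-i[D,H]\in V$ for some real $D$, which means
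\[
i[D,H]_{ny}=s\zeta,\qquad \re\,[D,H]_{nx}=0 .
\]
This $D$ is non-zero. It is a common zero of the two linear forms
\begin{align*}
\alpha&=\re(\zeta^*[D,H]_{ny})=|\zeta|^2\re f+c\re(\zeta^*j)-s\re(\zeta^*h),\\
\beta&=\re\,[D,H]_{nx}=b\re f+\re(\zeta^*j)+s\delta .
\end{align*}
Their determinant $\alpha\wedge\beta$ therefore vanishes identically in $s,b,c,\zeta$.

The coefficient of $bc$ gives $\re(\zeta^*j)\wedge\re f=0$ for all $\zeta$. Suppose that $\re f$ is not identically zero, and let $D_1$ span its kernel. Then $j_1=0$, so $f_1$ is imaginary and non-zero. Eq.~\ref{comm} now gives $\re f_2=0$ for every $D_2$, a contradiction.

Thus $f$ is always imaginary. By Eq.~\ref{comm}, $j$ takes values on one real line, and by injectivity it is not identically zero. Choose a basis $D_1,D_2$ with $j_1=0$ and $j_2\ne0$. The determinant condition becomes
\[
\re(\zeta^*h_1)\,[\re(\zeta^*j_2)+s\delta_2]+\delta_1\,[c\re(\zeta^*j_2)-s\re(\zeta^*h_2)]=0 .
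\]
The coefficient of $c$ gives $\delta_1=0$, and then $h_1=0$.

So $y$ is an eigenvector of $D_1$. It is not a flavour vector, being orthogonal to $n$, and hence $D_1$ has a double eigenvalue. We may take $D_1=ee^\dagger$, with $e$ a flavour vector orthogonal to $y$. The conditions $\delta_1=0$ and $\re f_1=0$ give, up to a phase,
\begin{equation}
e=(n\pm ix)/\sqrt2 .
\label{e}
\end{equation}
Put $e'=(-n\pm ix)/\sqrt2$ and $e''=y$. The conditions $\im H_{nx}=0$ and $H_{ny}=0$, which define $V$, become $H_{ee}=H_{e'e'}$ and $H_{ee''}=H_{e'e''}$. This is Eq.~\ref{hidden}, and Theorem~1 is proved.

The proof shows slightly more. For $1\le d\le3$, one of the following holds:
i)~the eigenbases of $V$ are dense in those of a symmetric ansatz;
ii)~$d=2$ and two rows of $p$ are equal;
iii)~$V$ is Eq.~\ref{hidden}, with $e$ one of the two vectors determined by $V$ through Eq.~\ref{e}.

\head{6. Non-Linear Ansatze, Charged Leptons and Majorana Masses}
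Any set of mixing matrices can be imposed by hand, leaving the masses free. Some restriction on the form of an ansatz is therefore unavoidable. It need not be linearity, however: smoothness at one degenerate spectrum is enough.

\result{Theorem 2.}{Let $Z$ be a non-empty set of mixings $p$, defined by polynomial conditions, of dimension at most three. Let ${\cal M}$ be a smooth submanifold of the hermitian matrices through $m^2\I$. Suppose that, near this point, its non-degenerate members realise exactly the mixings in $Z$, each with every nearby non-degenerate spectrum. Then $Z$ has the sum-rules of a symmetric ansatz.}

Let $V$ be the tangent space at $m^2\I$. Given $p\in Z$ and distinct $\lambda_i$, take $H_t\in{\cal M}$ with mixing $p$ and spectrum $m^2+t\lambda$. As $t\to0$, a limit point of $(H_t-m^2\I)/t$ lies in $V$, and has mixing $p$ and spectrum $\lambda$. Taking a further limit gives $\I\in V$. Conversely, any non-degenerate member of $V$ is tangent to a curve in ${\cal M}$, so its mixing lies in the closure of $Z$. Thus $V$ is mass-independent with the sum-rules of $Z$, and Theorem~1 applies.

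We may also let the charged-lepton mass-matrix vary. The following result holds equally for hermitian textures of the up and down quarks.

\result{Theorem 3.}{Let $V_l$ and $V_\nu$ be ansatze in a common weak basis, with independent parameters, which together imply a mixing sum-rule. Suppose that each is mass-independent when a generic member of the other is held fixed. Then their sum-rules are those of a pair of symmetric ansatze.}

If $p$ does not depend on one of the sectors, we fix the eigenbasis of that sector and use Theorem~1. Otherwise each sector falls under i), ii) or iii) of Section~5. Property i) does not refer to the other sector. If it fails, then ii) or iii) holds on an open set in the other sector.

In case ii), the equality of two rows (or columns) extends to all parameter values by analytic continuation. This two-dimensional family is already filled with one sector fixed, so the sum-rules are those of a reflection.

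In case iii), say for $V_\nu$, one of the two vectors in Eq.~\ref{e} is a common eigenvector of $V_l$. Rephasing it leaves every member of $V_l$ unchanged, so we may replace $V_\nu$ by a $CP$ ansatz. Moreover $\dim V_l\le5$, so $V_l$ cannot also fall under iii). Every remaining sector falls under i) and may be replaced directly, which completes the proof.

Many models are linear in the Majorana mass-matrix $M=\sum\mu_iv_iv_i^T$, with masses $|\mu_i|$, rather than in $H=MM^\dagger$. Given a residual $CP$ symmetry, $M=\Omega R\,\Omega^T$ with $\Omega$ fixed and unitary, and $R$ real and symmetric. Theorem~1 then applies to $\Omega R\,\Omega^\dagger$, which has the same mixing. For free complex parameters we have the following, where the Majorana phases are allowed to vary.

\result{Theorem 4.}{Let $V$ be a complex linear space of symmetric matrices, of complex dimension $N$, with some member having distinct masses. If $N\ge4$ and $V$ implies a mixing sum-rule, then $V=\{M:Mn^*\propto n\}$ for some $n$, which is a $Z_2$ ansatz. If $N\le3$ and each allowed $p$ occurs with all distinct positive masses, then $d=0$.}

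Take $N=4$ first. Then $V$ is defined by $\tr(Q_1M)=\tr(Q_2M)=0$, with the $Q_a$ symmetric. Put $q_a(v)=v^TQ_av$. For any orthonormal basis, $\sum\mu_iv_iv_i^T$ lies in $V$ if
\[
\mu_1=q_1(v_2)q_2(v_3)-q_2(v_2)q_1(v_3),\quad\mbox{and cyclically}.
\]
Unless $|\mu_1|=|\mu_2|$ identically, a generic basis gives three distinct masses, and there is no sum-rule. So this identity holds.

Let $q$ be a conic in the pencil spanned by $q_1$ and $q_2$, and let $v_3$ be a point of $q$ which is not a base point. The identity says that $|q(v_1)|=|q(v_2)|$ for every orthonormal basis of $v_3^\perp$. By continuity the same holds at limits of such points. Hence $q$ cannot have rank one on $v_3^\perp$.

If $q$ were non-singular, we could choose $v_3$ on $q$ with $v_3^*$ on the dual conic, since two conics always meet. Then $v_3^\perp$ would be a tangent line, on which $q$ has rank one. So every conic in the pencil is singular, and such a pencil has a common line or a common vertex. A pencil with a common vertex contains a double line, which again gives rank one unless it consists of base points.

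There is therefore a common line $n^\dagger v=0$, and $q_a(v)=(n^\dagger v)\,l_a(v)$ with $l_a$ linear. If $w$ is the common zero of the $l_a$, then $|\mu_1|\propto|w^\dagger v_1||n^\dagger v_2||n^\dagger v_3|$. The identity becomes $|w^\dagger v_1||n^\dagger v_2|=|w^\dagger v_2||n^\dagger v_1|$. Setting $v_2=n$ gives $w\propto n$, as claimed.

If $N>4$, each of the infinitely many four-dimensional subspaces through one non-degenerate member would have to be one of three such spaces. This is impossible.

Finally, let $N\le3$. Sending two masses to zero shows that every column $p_i$ consists of the squared moduli of some $v$ with $vv^T\in V$. If there were infinitely many such directions $v$, they would include an algebraic curve. A line would make all members of $V$ singular, and any other curve would give $N\ge5$ by Hopf's lemma. So there are finitely many, and $d=0$.

\head{7. Discussion}
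Suppose now that a mass-independent ansatz, with $1\le d\le3$, contains a non-degenerate tri-bimaximal matrix. After a fixed rephasing, so does the symmetric ansatz $A$ of Theorem~1. Any fixed eigenvector is then one of the $u_i$, any $X$ satisfies $Xu_i^*\propto u_i$, and any reflection exchanges $\mu$ and $\tau$. The mixing therefore ranges over a $d$-dimensional part of one of the following families:
\begin{center}
\begin{tabular}{cl}
$d$ & Mixing\\ \hline
1 & $U_0R_{12}(\theta,0)$\\
1 & $U_0R_{13}(\theta,\sigma)$ or $U_0R_{23}(\theta,\sigma)$, with $\sigma$ fixed\\
2 & $U_0R_{13}(\theta,\sigma)$ or $U_0R_{23}(\theta,\sigma)$, with $\sigma$ free\\
2 & $|U_{\mu i}|=|U_{\tau i}|$ for $i=1,2,3$\\
3 & $U_0\,{\rm diag}(1,e^{i\sigma},e^{i\sigma'})\,O$, with $\sigma,\sigma'$ fixed and $O$ real orthogonal
\end{tabular}
\end{center}
Here $R_{jk}$ is the unitary rotation of columns $j$ and $k$ which replaces $u_k$ by $u_k\cos\theta+u_je^{i\sigma}\sin\theta$. These families are known individually \cite{hs,lam,ar,chen}. The new statement is that there are no others, whether or not the ansatz comes from a group.

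The first entry is Altarelli-Feruglio mixing. Tri-$\phi$maximal and tri-$\chi$maximal mixing are the $R_{13}$ family at $\sigma=0$ and $\sigma=\pi/2$. With $\Delta=|U_{\mu3}|^2-|U_{\tau3}|^2$, the two rotated families satisfy
\begin{align}
R_{13}:&\quad \sin^2\theta_{12}=\frac{1}{3\cos^2\theta_{13}}, & 6\,|J\cos\sigma|&=|\Delta\sin\sigma|,\\
R_{23}:&\quad \sin^2\theta_{12}=1-\frac{2}{3\cos^2\theta_{13}}, & 12\,|J\cos\sigma|&=|\Delta\sin\sigma| .
\end{align}
For $\sin^2\theta_{13}\simeq0.0225$ they give $\sin^2\theta_{12}=0.341$ and $0.318$ respectively. JUNO finds $0.3036\pm0.0064$ \cite{juno}, so that the discrepancies are about $5.8$ and $2.3$ standard deviations \cite{kk}.

Among all linear mass-independent generalisations in the neutrino sector with at most two mixing parameters, only the $R_{23}$ family and mu-tau reflection therefore survive. If the central value of JUNO persists as its error shrinks, mu-tau reflection, the first of the three symmetries of Ref.~\cite{hs}, will be the only candidate left.

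Theorem~1 also rules out some simple predictions altogether. A neutrino ansatz with free masses and exactly one sum-rule has the mixings of a $CP$ ansatz. These form an irreducible set, invariant under permutations of the columns. No hyperplane in the space of the $p$ is invariant, since the permutations act there as two copies of their two-dimensional irreducible representation. Thus $\theta_{23}=\pi/4$, a fixed $\theta_{12}$, or a fixed non-zero $\theta_{13}$ can never be the sole sum-rule of such an ansatz.

Our results concern three generations and the mixing parameters seen in oscillations. We have not classified Majorana textures with arbitrary reality conditions, nor models in which a change of mass in one sector must be compensated in the other. Within the classes treated, a mixing sum-rule which leaves the masses free is always the sum-rule of a symmetry, even when the mass-matrix itself has none.

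\end{document}
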